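\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A Short Proof that Quasi-simple Groups have Broad Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guralnick and Robinson showed that in a finite quasi-simple group the conjugacy classes of involutions have pairwise commuting representatives. We give a simpler proof, in which two general arguments replace almost all of the case analysis for groups of Lie type.
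\end{abstract}

\maketitle

\section{Introduction}

A subgroup of a finite group $G$ is \emph{broad} if it is an elementary abelian $2$-group and meets every conjugacy class of involutions of $G$. Guralnick and Robinson \cite{GR} introduced these subgroups in order to bound the number of irreducible characters in $2$-blocks of positive defect. Their main theorem, which has since been applied in \cite{CP,Sk}, is the following.

\begin{theorem}\label{t:main}
Every finite quasi-simple group has a broad subgroup.
\end{theorem}

The proof in \cite{GR}, the only one we know of, treats the groups of Lie type family by family, mostly by means of the classification of their involutions. Five sporadic groups, the sporadic covers and the exceptional covers are handled there with GAP. Our proof also depends on the classification of finite simple groups, but it is simpler in three respects.

In characteristic $2$, one argument covers all forms of types $A$, $D$, $E$ and $G_2$, twisted or not. Every involution interchanges two opposite long root subgroups, and this allows an induction on the rank. We need no list of classes for these groups and no information about centralizers of involutions.

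In odd characteristic, we choose a torus on which the Frobenius map acts as $\pm q$ times a diagram symmetry. The fundamental alcove shows at once that this torus meets all the relevant classes, unless the center has an element of order $4$. That case takes two more paragraphs. No spinor norms or lists of maximal tori are involved.

Finally, short arguments, most of them based on transfer or commutators, replace the computer searches. For the finitely many groups concerned we quote data from \cite{Atlas,GLS}, and one class fusion in the Baby Monster which was verified by machine in \cite{BMW}.

Several ingredients are not new. For alternating groups, and for the symplectic, Suzuki, Ree and $F_4$ groups in characteristic $2$, the arguments of \cite{GR} take a few lines and we essentially repeat them. The idea of looking for a single torus in odd characteristic is also from \cite{GR}, and the description of semisimple classes by an alcove is classical \cite[Chapter 3]{Ca}. Our induction in characteristic $2$ follows Kostant's cascade of orthogonal roots. Closely related work includes the saturation results for involutions of Aschbacher, Guralnick and Segev \cite{AGS}, and the study of opposition in long root geometries by Parkinson and Van Maldeghem \cite{PV}. The function $v\mapsto(v,tv)$, which we use on the adjoint module, is used on natural modules in \cite{AS}.

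Section \ref{s:spor} contains the elementary reductions and treats the alternating and sporadic groups. Sections \ref{s:even} and \ref{s:odd} treat the groups of Lie type.

\section{Alternating and Sporadic Groups}\label{s:spor}

We begin with some reductions. To find a broad subgroup it is enough to find an abelian subgroup meeting every class of involutions. Factoring out a central subgroup of odd order does not affect the existence of a broad subgroup. So throughout the paper $G$ is quasi-simple, $Z=Z(G)$ is a $2$-group, and $\bar G=G/Z$.

We say that an involution of $\bar G$, or its class, \emph{lifts} if it is the image of an involution of $G$. Two involutions of $G$ with the same image differ by an element of $\Omega_1(Z)$. Hence if $E\le G$ is elementary abelian and $\bar E$ meets every class that lifts, then $E\Omega_1(Z)$ is broad. Since a group of exponent $2$ is abelian, we also have:
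\begin{itemize}
\item[$(*)$] Suppose that $Z$ is elementary abelian. If an elementary abelian $2$-subgroup of $\bar G$ meets precisely those classes of involutions that lift, then its preimage in $G$ is broad.
\end{itemize}

\begin{lem}\label{l:crit}
Let $S$ be a Sylow $2$-subgroup of $G$. Each of the following conditions implies that $G$ has a broad subgroup.
\begin{itemize}
\item[(a)] There is an elementary abelian $A\le S$ with $|S:C_S(A)|\le2$ such that $\bar A$ meets all but at most one of the classes that lift.
\item[(b)] At most one class lifts, or $Z$ is cyclic and at most two classes lift.
\item[(c)] $\bar G$ has a broad subgroup generated by elements all but at most one of which have perfect centralizer in $\bar G$.
\end{itemize}
\end{lem}

\begin{proof}
Since $G$ is perfect, Thompson's transfer lemma \cite[Lemma 5.38]{Th} says that any subgroup of index at most $2$ in $S$ meets every class of involutions of $G$. So in (a) we can adjoin to $A$ an involution of $C_S(A)$ lying over the missing class, if there is one.

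The first case of (b) is (a) with $A=1$. In the second, (a) applies to any normal four-subgroup $A$ of $S$, since $A\not\le Z$. If there is no such subgroup, then $S$ is cyclic, dihedral, semidihedral or generalized quaternion \cite[Theorem 5.4.10]{Go}. It then has a cyclic subgroup of index $2$, so $G$ has only one class of involutions.

For (c), note that if $x\in G$, then $\bar y\mapsto[x,y]$ is a homomorphism $C_{\bar G}(\bar x)\to Z$. It is trivial when $C_{\bar G}(\bar x)$ is perfect. So the preimage of the given broad subgroup is abelian, and it meets every class of involutions of $G$.
\end{proof}

\begin{lem}
Theorem \ref{t:main} holds if $\bar G=A_n$.
\end{lem}

\begin{proof}
Here $|Z|\le2$. Put $m=2|Z|$. The class of an involution of $A_n$ is determined by its number of $2$-cycles, and it lifts if and only if $m$ divides that number. Take $\lfloor n/2m\rfloor$ involutions with disjoint supports, each having $m$ cycles of length $2$, and apply $(*)$ to the group they generate.
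\end{proof}

\begin{lem}
Theorem \ref{t:main} holds if $\bar G$ is sporadic.
\end{lem}

\begin{proof}
Unless another source is given, the facts quoted are in \cite{Atlas} or \cite[\S5.3]{GLS}. The Schur multiplier is cyclic, so by Lemma \ref{l:crit}(b) we may assume that $\bar G$ has more than two classes of involutions. This leaves $Co_2$, $Fi_{22}$, $Fi_{23}$ and $Co_1$, with three classes, and the Baby Monster $\BB$, with four. In each case $|Z|\le2$.

The group $Co_2$ has trivial multiplier, and has classes of involutions of sizes $56925$ and $2\cdot512325$. These have representatives $a\in Z(S)$ and $b\in S$ with $|S:C_S(b)|=2$. Apply Lemma \ref{l:crit}(a) to $\langle a,b\rangle$.

In $Fi_{22}$ and $Fi_{23}$ the classes are represented by $a$, $ab$ and $abc$, where $a,b,c$ are distinct commuting $3$-transpositions. The centralizer of a $3$-transposition is the perfect group $2.\PSU_6(2)$ or $2.Fi_{22}$, so Lemma \ref{l:crit}(c) applies.

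For $Co_1$ we use the monomial subgroup $2^{12}{:}M_{24}$ of $2.Co_1$ acting on the Leech lattice. Write $\epsilon_C$ for the sign change on a Golay codeword $C$. The subgroup $M_{12}{:}2$ of $M_{24}$ contains an involution $\pi$ interchanging a dodecad $D$ with its complement, and $\pi$ fixes one of the $759$ octads, say $O$. The elements $\epsilon_O$, $\epsilon_D$ and $\epsilon_D\pi$ commute modulo $\pm1$. The first two are involutions of traces $8$ and $0$, and the third has square $-1$. So their images represent the three classes of $Co_1$, and $\langle-1,\epsilon_O,\epsilon_D\rangle$ is broad in $2.Co_1$.

In $\BB$ the class $2B$ is $2$-central, and the classes that lift to $2.\BB$ are $2A$, $2B$ and $2D$. Let $a\in2A$. By \cite[\S5.1]{BMW}, there are $b,c\in C_\BB(a)$ with $b\in2B$, $c\in2C$ and $ab,ac\in2D$. (They lie in the classes of $C_\BB(a)$ labelled $+2B$ and $+2E$ there.) The center of a Sylow $2$-subgroup containing $\langle a,c\rangle$ contains some $b'\in2B$, and $\langle a,c,b'\rangle$ is broad in $\BB$. For $2.\BB$, apply $(*)$ to $\langle a,b\rangle$.
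\end{proof}

\section{Groups of Lie type in characteristic $2$}\label{s:even}

Let $X$ be a simply connected simple algebraic group over $k=\overline{\FF}_2$, and let $X_\sigma$ be the group of fixed points of a Steinberg endomorphism $\sigma$. Since $Z(X_\sigma)$ has odd order, we may work in $X_\sigma$ when $Z=1$. The case $Z\ne1$ is left to the last subsection. The groups $\Sp_4(2)'\cong A_6$ and $G_2(2)'\cong\PSU_3(3)$ belong to Sections \ref{s:spor} and \ref{s:odd}.

\subsection{Types $A$, $D$, $E$ and $G_2$}

Suppose that $X$ has one of these types. Fix a $\sigma$-stable maximal torus $T$ in a $\sigma$-stable Borel subgroup with unipotent radical $U$. Write $U_\alpha=\{x_\alpha(c):c\in k\}$ for the root subgroups and $\theta$ for the highest root, and put
\[
K=\langle U_\theta,U_{-\theta}\rangle\cong\SL_2(k),\qquad M=\langle U_\beta:\beta\perp\theta\rangle .
\]
Both groups are $\sigma$-stable and normalized by $T$. They commute, since $\theta\pm\beta$ is too long to be a root when $\beta\perp\theta$. As $Z(K)=1$, we have $KM=K\times M$.

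\begin{thm}\label{t:even}
Every involution $t\in X_\sigma$ is conjugate in $X_\sigma$ to an element of $K_\sigma\times M_\sigma$.
\end{thm}

\begin{proof}
We may assume that $X$ has rank at least $2$. Let $V$ be the irreducible module of highest weight $\theta$. It is the quotient of the Lie algebra of $X$ by its center \cite{Hi}, and we write $e_\alpha,h_\alpha$ for the images of the usual Chevalley generators. The $e_\alpha$ are nonzero and span the weight spaces of nonzero weight. Since $\theta$ is $2$-restricted, $V$ remains irreducible for $X_\sigma$ by Steinberg's theorem \cite[\S13]{St}.

As $V$ is self-dual, it has a nondegenerate $X$-invariant bilinear form. By Schur's lemma this form is symmetric up to sign, and hence symmetric. Note that $e_\alpha$ is orthogonal to every weight space except $ke_{-\alpha}$. Define
\[
f(v)=(v,tv)\qquad(v\in V).
\]

\emph{Step 1: $f$ is not identically zero.} For a simple root $\alpha$, let $Q_\alpha$ be the product of the $U_\beta$ with $\beta>0$ and $\beta\ne\alpha$. It is normal in the minimal parabolic subgroup $P_\alpha$. Suppose that the nonempty set $t^X\cap U$ lies in every $Q_\alpha$. Then it equals $t^X\cap Q_\alpha$ for every $\alpha$, so it is normalized by every $P_\alpha$ and hence by $X$. This is impossible, because the conjugates of $U$ have trivial intersection.

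Thus some $X$-conjugate of $t$ has the form $t'=ux_\alpha(c)$ with $\alpha$ simple, $u\in Q_\alpha$ and $c\ne0$. Modulo the span of the $e_\beta$ with $\beta>0$ and $\beta\ne\alpha$, we have
\[
t'e_{-\alpha}\equiv e_{-\alpha}+ch_\alpha+c^2e_\alpha .
\]
So $(e_{-\alpha},t'e_{-\alpha})=c^2(e_{-\alpha},e_\alpha)\ne0$. Since the form is $X$-invariant, $f\ne0$.

\emph{Step 2: we may assume that $f(e_\theta)\ne0$.} Since $t^2=1$, we have $(v,tw)=(w,tv)$. The characteristic is $2$, so
\[
f(av+bw)=a^2f(v)+b^2f(w)\qquad(a,b\in k).
\]
Hence the zeros of $f$ form a subspace, which is proper by Step 1. The $X_\sigma$-orbit of $e_\theta$ spans $V$, so $f(ge_\theta)\ne0$ for some $g\in X_\sigma$. Replace $t$ by $g^{-1}tg$.

\emph{Step 3: conclusion.} By the Bruhat decomposition of $X_\sigma$, we can write $t=unu'$ with $u,u'\in U_\sigma$ and $n\in N_X(T)$. Since $U$ fixes $e_\theta$, we may conjugate by $u$ and so assume that $t\in nU$, still with $f(e_\theta)\ne0$. Now $te_\theta=ne_\theta$ is a weight vector not orthogonal to $e_\theta$. So the involution $t$ interchanges the lines $ke_\theta$ and $ke_{-\theta}$.

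Some element of $K$ also interchanges these lines. Their stabilizers are opposite parabolic subgroups, which meet in the Levi subgroup $MT$. Hence $t\in KMT$. Every element of $T$, and so of $KMT/KM$, has odd order. Therefore $t\in(K\times M)_\sigma=K_\sigma\times M_\sigma$.
\end{proof}

\begin{cor}\label{c:even}
The group $X_\sigma$ has a broad subgroup.
\end{cor}

\begin{proof}
As the derived group of a Levi subgroup, $M$ is a (possibly empty) direct product of simply connected simple groups of types $A$, $D$ and $E$. So $M_\sigma$ is a direct product of groups $Y_{\sigma^m}$, one for each $\sigma$-orbit of simple factors $Y$, where $m$ is the length of the orbit. By induction on the rank, each of these has a broad subgroup. A Sylow $2$-subgroup of $K_\sigma\cong\SL_2(2^a)$ is elementary abelian, and so is broad in $K_\sigma$. The product of all these subgroups is broad in $K_\sigma\times M_\sigma$, and hence in $X_\sigma$.
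\end{proof}

\subsection{The Remaining Types}

Types $B_n$ and $C_n$ both give the group $\Sp(V)=\Sp_{2n}(q)$. An involution $t$ satisfies $[V,t]\le C_V(t)=[V,t]^\perp$. So $[V,t]$ lies in a maximal totally isotropic subspace $W$, and $t$ is trivial on both $W$ and $V/W$. The elements with this property form an elementary abelian group. It is broad, because $\Sp(V)$ is transitive on the subspaces $W$.

The group $F_4(q)$ has four classes of involutions. Three are represented by $a$, $b$ and $ab$, where $a$ and $b$ are long and short root elements in the center of a Sylow $2$-subgroup $S$ \cite{AS}. If $d\in S$ lies in the fourth class, then $\langle a,b,d\rangle$ is broad.

The groups ${}^2B_2(q)$ and ${}^2F_4(q)'$ have at most two classes of involutions \cite{AS,Atlas}, so Lemma \ref{l:crit}(b) applies.

\subsection{Exceptional Multipliers}

Now let $Z\ne1$. We may assume that $\bar G$ is isomorphic neither to an alternating group nor to a group of Lie type in odd characteristic. By \cite[Table 6.1.3]{GLS}, it is then one of the eight groups below. The facts quoted about them are in \cite{Atlas}.

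The groups $\PSL_3(4)$ and ${}^2B_2(8)$ have one class of involutions. For $G_2(4)$ and $\Sp_6(2)$ we have $|Z|=2$; the former has two classes, and only two of the four classes of the latter lift. So Lemma \ref{l:crit}(b) covers these four groups.

For ${}^2E_6(2)$ and $\PSU_6(2)$, the induction in Corollary \ref{c:even} runs down the chain $E_6\supset A_5\supset A_3\supset A_1$. Each highest root is fixed by $\sigma$, so the resulting broad subgroup is generated by long root elements. Their centralizers are the perfect groups $2^{1+20}{:}\PSU_6(2)$ and $2^{1+8}{:}\PSU_4(2)$ respectively. In $F_4(2)$, the elements $a$ and $b$ above have perfect centralizers $(2^{1+8}\times2^6){:}\Sp_6(2)$. So Lemma \ref{l:crit}(c) covers these three groups.

Finally let $\bar G=\Omega_8^+(2)$. Corollary \ref{c:even} gives the broad subgroup $\bar E=\langle x_1,x_2,x_3,x_4\rangle$ generated by the root elements for the roots $\varepsilon_1\pm\varepsilon_2$ and $\varepsilon_3\pm\varepsilon_4$. Elements of the Weyl group induce the regular four-group on the $x_i$, and a triality automorphism $\rho$ fixes $x_1$ and permutes the others cyclically. The center $Z_0$ of the full covering group is a four-group, and $\rho$ permutes its involutions cyclically. Our group $G$ is the quotient of the full cover by some $Z_1<Z_0$.

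For $x\in\bar E$, let $s(x)\in Z_0$ be the square of a preimage of $x$. Then $s$ commutes with $\rho$ and takes equal values on $\bar G$-conjugate elements. An involution $x$ lifts to $G$ exactly when $s(x)\in Z_1$. A product of one, three or four of the $x_i$ is conjugate to $x_1$, $x_1y$ or $y$, where $y=x_1x_2x_3x_4$. These elements are fixed by $\rho$, so they lift. A product of two of the $x_i$ is conjugate to the product of the other two, and hence to some $x_1x_j$.

The three elements $s(x_1x_j)$ are permuted cyclically by $\rho$. If they are trivial, apply $(*)$ to $\bar E$. Otherwise they are the three involutions of $Z_0$, so at most one $x_1x_j$ lifts. Apply $(*)$ to $\langle x_1,x_j,y\rangle$ if $x_1x_j$ lifts, and to $\langle x_1,y\rangle$ if none does.

\section{Groups of Lie type in odd characteristic}\label{s:odd}

The groups ${}^2G_2(q)'$ have one class of involutions, so Lemma \ref{l:crit}(b) applies and we exclude them. In odd characteristic the exceptional part of the Schur multiplier has odd order \cite[\S6.1]{GLS}. Hence $G$ is the quotient of $X_\sigma$ by a subgroup of $Z(X)$, where now $X$ is a simply connected simple algebraic group and $\sigma$ is a Frobenius endomorphism over $\FF_q$, with $q$ odd. Every involution of $G$ is the image of an element of
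\[
\mathcal C=\{g\in X_\sigma: g\text{ is a $2$-element and }g^2\in Z(X)\}.
\]
The next theorem therefore gives an abelian subgroup of $G$ meeting every class of involutions, and so completes the proof of Theorem \ref{t:main}.

\begin{thm}\label{t:odd}
Some $\sigma$-stable maximal torus of $X$ contains an $X_\sigma$-conjugate of every element of $\mathcal C$.
\end{thm}

We use three standard facts \cite[Chapter 3]{Ca}. Let $T$ be a $\sigma$-stable maximal torus with Weyl group $W$.
\begin{enumerate}
\item Each semisimple class of $X$ meets $T$ in a single $W$-orbit.
\item Semisimple elements of $X_\sigma$ that are $X$-conjugate are $X_\sigma$-conjugate. (This is Lang's theorem, as their centralizers in $X$ are connected.)
\item For each $w\in W$ there is a $\sigma$-stable conjugate of $T$ on which the action of $\sigma$ corresponds, under the conjugation, to that of $w\sigma$ on $T$.
\end{enumerate}

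Choose $r=\pm q$ with $r\equiv1\pmod4$. On the cocharacters of a maximally split torus, $\sigma$ acts as $q\tau_0$ for some diagram symmetry $\tau_0$. If $w_0$ is the longest element of $W$, then $-w_0$ is also a diagram symmetry, and $w_0\cdot q\tau_0=(-q)(-w_0\tau_0)$. So by (3) we can fix $T$ such that $\sigma$ acts on its cocharacter lattice $Y$ as $r\tau$, with $\tau$ a diagram symmetry.

\begin{lem}\label{l:alcove}
If $g\in X_\sigma$ is a $2$-element with $g^r=g$, then $g$ is conjugate in $X_\sigma$ to an element of $T_\sigma$.
\end{lem}

\begin{proof}
Identifying the roots of unity of $2$-power order with $\ZZ[\frac12]/\ZZ$ gives a homomorphism $e$ from $Y\otimes\ZZ[\frac12]$ onto the group of $2$-elements of $T$. It has kernel $Y$ and commutes with $W$ and $\sigma$. Since $X$ is simply connected, $Y\rtimes W$ is the affine Weyl group, and each of its orbits meets the closed fundamental alcove $\mathcal A$ exactly once. So by (1), $g$ is conjugate to $e(\lambda)$ for a unique $\lambda\in\mathcal A\cap(Y\otimes\ZZ[\frac12])$.

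As $g^r=g$, we have $(r-1)\lambda\in Y$, and so $\sigma(e(\lambda))=e(r\tau\lambda)=e(\tau\lambda)$. This element is conjugate to $\sigma(g)=g$, and $\tau$ preserves $\mathcal A$. Uniqueness gives $\tau\lambda=\lambda$. Thus $e(\lambda)\in T_\sigma$, and (2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:odd}]
By the lemma we may assume that $g^r\ne g$ for some $g\in\mathcal C$. Then $g^4\ne1$, so $\sigma$ fixes a central element of order $4$. Hence $X$ is $\SL_n$ with $4\mid n$, or $\Spin_{2n}$ with $n$ odd. In both cases $Z(X)$ is cyclic and is inverted by the nontrivial diagram symmetry. Since $r\equiv1\pmod4$, it follows that $\tau=1$. Thus $\sigma(t)=t^r$ for all $t\in T$.

Let $z$ be the central involution of $X$, and let $x\in\mathcal C$. Conjugating $x$ into $T$ shows that $x=\sigma(x)$ is conjugate to $x^r$. Also $x^{r-1}$ is central and $x^{2r}=\sigma(x^2)=x^2$, so $x^r\in\{x,xz\}$. In particular, $g$ is conjugate to $g^r=gz$.

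Suppose that $X=\Spin_{2n}$. The image of $g$ in $X/\langle z\rangle=\SO_{2n}$ has square $-1$, so its centralizer is the connected group $\GL_n$. Since $g$ is conjugate to $gz$, the image of $C_X(g)$ is a closed subgroup of index $2$ in this centralizer, a contradiction.

So $X=\SL_n$, and we take $T$ to be diagonal. Let $d$ be the largest power of $2$ dividing $r-1$. As $g^{r-1}=z$, the scalar $g^2$ has order $d$, whence $d\mid n$. Put $w=(1\,2)(3\,4)\cdots(n-1\ n)$. By (2) and (3), it suffices to show that each $x\in\mathcal C$ is conjugate to a diagonal matrix fixed by $t\mapsto w(t)^r$.

The eigenvalues of $x$ lie in $\{\zeta,-\zeta\}$ for some $\zeta$ of $2$-power order. If $x^r=-x$, then $\zeta^r=-\zeta$ and $x$ is conjugate to $-x$, so we can take $\diag(\zeta,-\zeta,\ldots,\zeta,-\zeta)$. If $x^r=x$, then $\zeta^d=1$ and so $\zeta^n=1$. Now $\det x=1$ forces both multiplicities to be even, and we can take $\diag(\zeta,\ldots,\zeta,-\zeta,\ldots,-\zeta)$.
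\end{proof}

\end{document}
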